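# Global solutions and the Euler limit for the one-dimensional information geometric regularization of isentropic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information geometric regularization (IGR) adds a nonlocal pressure, and no viscosity, to the compressible Euler equations. Its solutions are expected to exist for all time and to approach entropy solutions as the parameter $\alpha$ tends to zero. This has been proved only in the absence of physical pressure, or for a single traveling wave.

We treat the one-dimensional Cauchy problem for a polytropic gas with $1<\gamma<3$ and periodic data of small oscillation. The smallness threshold is independent of $\alpha$ and of the period, and the total variation is unrestricted. We construct global continuous weak solutions with the Sobolev regularity of the IGR shock profile. As $\alpha\to0$, a subsequence converges strongly to an entropy solution of the Euler equations, through shock formation and all later interactions.

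## 1. Introduction

### 1.1. Entropy solutions as limits

Smooth solutions of the compressible Euler equations generally break down [16] and must be continued as weak solutions that dissipate energy. Glimm and Lax [11] constructed such solutions from data of small oscillation. To justify a regularization, one must show that its solutions exist globally and converge to entropy solutions. For artificial viscosity this was done by DiPerna [9] and by Bianchini and Bressan [3].

Less is known without viscosity. Guelmame [12] proved convergence for the scalar version of the Hamiltonian regularizations of [6, 14]. For a related system, he constructed global weak solutions of small energy at a fixed regularization length [13].

### 1.2. Information geometric regularization

IGR was introduced by Cao and Schäfer [4]. In one dimension and without pressure, they proved global existence and convergence to entropy solutions [5]. Their argument obtains the flow map from a convex minimization problem, which is no longer available when pressure acts. Barham, Tran, Southworth and Schäfer [1] included the pressure and constructed traveling shock profiles. These are continuous but not Lipschitz, and they converge to Euler shocks. To our knowledge, neither global existence nor convergence past shock formation was known for the Cauchy problem with pressure.

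The difficulty is that IGR is reversible in time and has no known conserved energy or invariant region. Its energy production has no sign. With a gradient correction the production becomes cubic, but rarefactions still create energy; compare [2].

### 1.3. Reduction along sonic curves

Two observations drive the analysis in [1]. First, the slope of a profile obeys an equation of Riccati type. It becomes linear when density is the independent variable, and an integrating factor solves it. Second, the resulting formula shows that the sonic point carries no defect.

Both observations have analogues for time-dependent flows, where the sonic curves are the characteristics. Along a characteristic, the gradient of the opposite wave family is minus the rate of change of $\log\rho$. With $\log\rho$ as the independent variable, the quadratic interaction of the two families is linear, and a convolution integrating factor removes it. It follows that rarefactions return only a small fraction of the energy lost in compressions. We then show that the regularizing fluxes have vanishing time average on every characteristic that has not entered a shock. This absence of a defect yields an amplitude bound independent of $\alpha$.

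### 1.4. Paper overview

Section 2 states the main theorem. Section 3 constructs the integrating factor, Section 4 derives entropy estimates, and Section 5 rules out the defect. Section 6 bounds the amplitude, and Section 7 passes to the limits.

Several tools are borrowed. The weight $\rho^a$ in Section 3 is Lax's [16]. The truncation and its removal follow Zhang and Zheng [19] and Guelmame [13]. Backward characteristics are used as in Glimm–Lax [11] and Dafermos [7]. Lemma 4.4 rests on Tartar's bilinear form [18], in the spirit of [8]. The first-contact argument of Section 6 is modeled on [15].

## 2. The IGR system in Riemann variables

We study
$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma/\gamma+\Sigma)_x=0,\qquad \rho^{-1}\Sigma-\alpha(\rho^{-1}\Sigma_x)_x=2\alpha u_x^2 \tag{2.1}
$$
near $(\rho,u)=(1,0)$. Scaling and a Galilean boost reduce any constant state of positive density to this one. Set
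$$
\kappa=\frac{\gamma-1}2,\quad a=\frac{1+\kappa}2,\quad \bar a=\frac{1-\kappa}2,\quad c=\rho^\kappa,\quad s=\log\rho,
$$
$$
w=u+\frac{c-1}\kappa,\quad z=u-\frac{c-1}\kappa,\quad \lambda_+=1+aw+\bar az,\quad \lambda_-=-1+\bar aw+az .
$$
Write $U=(w,z)$ and $|U|=\max(|w|,|z|)$. The sonic exponent of [1] is $a_s=2(\gamma-1)/(\gamma+1)=\kappa/a$. The symmetry $(x,w,z)\mapsto(-x,-z,-w)$ exchanges the two families, so each statement below has a *mirror image*.

### 2.1. Standing assumptions and main theorem

**Assumption 2.1.** We have $1<\gamma<3$. The initial datum $U_0$ is Lipschitz and periodic, with any period, and
$$\|U_0\|_\infty\le\delta,\qquad \delta':=\sqrt\alpha\,\|\partial_xU_0\|_\infty\le\delta .$$

**Theorem 2.2 (Global existence and Euler limit).** *For every sufficiently small $\varepsilon>0$ there is $\delta=\delta(\gamma,\varepsilon)>0$ such that the following holds under Assumption 2.1.*

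*(i) For every $\alpha>0$, system (2.1) has a periodic distributional solution on $[0,\infty)\times\mathbb R$ with datum $U_0$. The function $U$ is continuous, $\Sigma\ge0$ is bounded and Lipschitz in $x$, and*
$$|U|\le\varepsilon,\qquad w_x,\,z_x\le\varepsilon/\sqrt\alpha,\qquad U_x\in L^q_{\rm loc}\quad\text{for all }q<1+2/a_s .$$

*(ii) Let $\alpha\to0$, with data $U_0^\alpha\to U_0$ a.e. and $\delta'\to0$. Along a subsequence, $\Sigma^\alpha\to0$ and $U^\alpha\to U$ in $L^q_{\rm loc}$ for all $q<\infty$. The limit is a weak solution of the Euler equations with datum $U_0$. It satisfies the local energy inequality, including at $t=0$.*

Every periodic $U_0$ with $\|U_0\|_\infty\le\delta$ is allowed in (ii), by mollification at scale $\alpha^{1/4}$. The range of $q$ in (i) is the one found in [1] for traveling waves.

### 2.2. An approximate system

Rescale $(t,x)$ so that $\alpha=1$; we keep this normalization until Section 7.2. Put $P=w_x$ and $Q=z_x$. Fix a smooth $\chi_1$ with $0\le\chi_1(\xi)\le\kappa\xi^2/2$, equal to $0$ for $\xi\ge-1$ and to $\kappa\xi^2/2$ for $\xi\le-2$. For $n\ge1$ let $\chi(\xi)=n^2\chi_1(\xi/n)$, and replace $2u_x^2$ in (2.1) by
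$$f=\tfrac12(P+Q)^2+\chi(P)+\chi(Q).$$
Let $\sigma=\Sigma/\rho$, $F=\Sigma_x/\rho$ and $L_\pm=\partial_t+\lambda_\pm\partial_x$. Then $F_x=\sigma-f$, and
$$L_+w=L_-z=-F,\qquad L_+s=-Q,\qquad L_-s=-P, \tag{2.2}$$
$$L_+P=-\big(\tfrac\kappa2P^2-\chi(P)\big)+aPQ+\tfrac12Q^2+\chi(Q)-\sigma. \tag{2.3}$$
We call the integral curves of $L_+$ and $L_-$ the $P$- and $Q$-characteristics. Since $F$ has the same Sobolev regularity as $U$, the usual energy method gives a smooth solution for smooth data. It continues as long as $U$ stays small and Lipschitz.

**Proposition 2.3 (Uniform bound).** *Let $\varepsilon$, and then $\delta$, be small. A smooth solution of the approximate system that satisfies*
$$|U|\le\varepsilon,\qquad P,Q\le\varepsilon\qquad\text{on }[0,\bar t]\times\mathbb R \tag{2.4}$$
*satisfies the same bounds with $\varepsilon/2$.*

Sections 3–6 prove this proposition. There we assume (2.4) and $\delta\le\varepsilon^{10}$. Constants $C$, $c_0>0$ and those implied by $\lesssim$ depend only on $\gamma$. The letter $\theta$ denotes a positive exponent, depending only on $\gamma$, that may decrease from line to line.

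## 3. Structure of the gradient

### 3.1. Local moments

Let $Z=|P|+|Q|$ and $Z_+=P_++Q_+$. By (2.4),
$$\int_x^{x+1}Z\lesssim\varepsilon. \tag{3.1}$$
Let $\zeta$ be a primitive in $x$ of $J=\rho^{\bar a}$. For a kernel $m$, possibly depending on a parameter $s$, define
$$(m\star g)(x)=\int m_{s(y)}\big(\zeta(x)-\zeta(y)\big)\,g(y)\,d\zeta(y).$$
Ordinary convolution is written $*$. Set
$$G(y)=\tfrac12\mathrm e^{-|y|},\qquad K(y)=\mathrm e^{-|y|/4}(1+|y|)^{-2},\qquad e=K\star Z^2,\qquad \mu=K\star Z^3 .$$
We have $K*K\lesssim K$ and $K''=K_2-\frac92\delta_0$, with $K_2\asymp|K'|\asymp K$. Hence $K\star e\lesssim e$, $K\star\mu\lesssim\mu$ and $e^{3/2}\lesssim\mu$. Both $e$ and $\mu$ change by bounded factors over unit distances. Hölder's inequality with the weight $\mathrm e^{|y-y'|/8}$ gives
$$\int K(y)\Big|\int_0^yg(y')\,dy'\Big|^pdy\lesssim\int K|g|^p,\qquad p=2,3. \tag{3.2}$$

**Lemma 3.1 (Elliptic and moment bounds).**

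*(i) $0\le\sigma\lesssim e$, $|F|\lesssim e$, and $\sigma=G*f+O(\mu)$.*

*(ii) Let $2\le r<2/a_s$. For every curve $\Gamma$ with $|\Gamma'|\le2$ and every time interval $I$,*
$$G*Z^r\lesssim_r\varepsilon^r,\qquad \int_IG*Z^{r+1}(t,\Gamma)\,dt\lesssim_r\varepsilon^r(1+|I|).$$

*Proof.* (i) The maximum principle gives $\sigma\ge0$. Since $F=\sigma_x+s_x\sigma$,
$$\sigma=G*f+G_x*(s_x\sigma),\qquad F=G_x*f+G*(s_x\sigma).$$
By (3.1), the map $g\mapsto G*(|s_x|g)$ sends $\mathrm e^{-|\cdot-y|/2}$ to $O(\varepsilon)\mathrm e^{-|\cdot-y|/2}$. Iteration gives $\sigma\lesssim e$, and then $G*(Z\sigma)\lesssim\min(\varepsilon e,\mu)$.

(ii) By (2.3),
$$
\begin{aligned}(|P|^r)_t+(\lambda_+|P|^r)_x={}&\big(a-\tfrac{r\kappa}2\big)P|P|^r+(ra+\bar a)Q|P|^r\\&+r|P|^{r-2}P\big(\tfrac12Q^2+\chi(Q)+\chi(P)-\sigma\big).\end{aligned} \tag{3.3}
$$
The first coefficient is positive and $P\chi(P)\le0$. The right side is therefore at most
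$$-c_0|P|^{r+1}+C(\varepsilon Z^r+\varepsilon^{r+1}+|P|^{r-1}e).$$
Let $M(t)=\sup_xG*Z^r$. Interpolation with (3.1) gives $\sup e\cdot G*|P|^{r-1}\lesssim\varepsilon M$. Thus
$$(\partial_t+\partial_x)G*|P|^r\le-c_0G*|P|^{r+1}+C\varepsilon(M+\varepsilon^r).$$
Now $|P|^{r+1}\ge\Lambda\varepsilon|P|^r-(\Lambda\varepsilon)^r|P|$. For a large constant $\Lambda$, the maximum principle for this inequality and its mirror image gives $M\lesssim\varepsilon^r$. Integrating the convolution of (3.3) with $G$ along $\Gamma$ gives the second bound. ∎

In particular $e\lesssim\varepsilon^2$. Fix $r\in(2,3)$ with $r<2/a_s$, which is possible because $\gamma<3$. From $Z^3\le\varepsilon^{1/2}Z^2+\varepsilon^{1-r/2}Z^{r+1}$ we obtain
$$\int_I\mu(t,\Gamma)\,dt\lesssim\varepsilon^{2+\theta}(1+|I|). \tag{3.4}$$

### 3.2. The integrating factor

The next lemma removes every quadratic term containing $Q$ from (2.3).

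**Lemma 3.2 (Reduction to a Riccati inequality).** *Let $\Pi=\rho^aP$ and $\sqrt\varepsilon\le\vartheta\le1/5$. There is a function*
$$B=\Pi+\vartheta K\star\Pi+O(\varepsilon K\star|P|+e)$$
*such that*
$$L_+B\le-c_0\big(P^2\mathbf 1_{P\ge-1}+\vartheta K\star P^2\big)+C\mu. \tag{3.5}$$

*Proof.* Write $\equiv$ for equality up to $O(\varepsilon K\star P^2+\mu)$. Along $P$-characteristics, $d\zeta$ grows at the relative rate $aP$. With $V=\int_y^xP\,d\zeta$, this gives
$$L_+(m\star g)=m\star(L_+g+aPg)-(\partial_sm)\star(Qg)+a\int m'\,Vg\,d\zeta(y). \tag{3.6}$$

*Step 1: freezing the elliptic kernel.* Let $g_s(\zeta)=\mathrm e^{-\bar as}G(\mathrm e^{-\bar as}\zeta)$, which has integral one. We have
$$x-y=\frac{\zeta(x)-\zeta(y)}{J(y)}+O\Big(|x-y|\Big|\int_y^xZ\Big|\Big).$$
Lemma 3.1 and (3.2) then give $\rho^a\sigma=g\star(\rho^af)+O(\mu)$. Put $\hat Q=\rho^a(\frac12Q^2+\chi(Q))$. Since $\chi(P)\lesssim|P|^3$, equations (2.2)–(2.3) yield
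$$L_+\Pi\equiv-N-g\star(Q\Pi)+(\delta_0-g)\star\hat Q,$$
where
$$N=\rho^a\big(\tfrac\kappa2P^2-\chi(P)\big)+\tfrac12G\star P^2 .$$

*Step 2: density as the independent variable.* Because $Q=-L_+s$, the term $g\star(Q\Pi)$ describes a linear evolution in $s$. Its integrating factor is the convolution exponential
$$\delta_0+m_s=\exp_*\Big(-\int_0^sg_{s'}\,ds'\Big),\qquad \partial_sm=-g-m*g .$$
The power series gives $|m|+|m'|\lesssim\varepsilon\mathrm e^{-3|\zeta|/4}$ and $|\partial_sm|\lesssim\mathrm e^{-3|\zeta|/4}$. By (3.2), $m\star(g\star\phi)=(m*g)\star\phi+O(\mu)$ whenever $\phi=O(Z^2)$. The terms in $Q\Pi$ therefore cancel in (3.6), and
$$L_+(\Pi+m\star\Pi)\equiv-N+\big[(\delta_0+m)*(\delta_0-g)\big]\star\hat Q .$$

*Step 3: the remaining transversal term.* The measure in brackets has total mass zero. It thus has a primitive $H_s$ with $|H|+|\partial_sH|\lesssim\mathrm e^{-3|\zeta|/4}$. Differentiate $H\star(\hat Q/(2cJ))$ while $x$ follows a $P$-characteristic and $y$ follows a $Q$-characteristic. The difference $\zeta(x)-\zeta(y)$ changes at the rate $2cJ(y)+aV$. The measure $(\hat Q/2c)\,dy$ changes at the rate $O(Z^3+Ze)\,dy$. Hence
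$$L_+\big(H\star(\hat Q/(2cJ))\big)=H'\star\hat Q+O(\mu).$$
The function $B^0=\Pi+m\star\Pi-H\star(\hat Q/(2cJ))$ therefore satisfies $L_+B^0\equiv-N$.

*Step 4: absorbing the tails.* Apply (3.6) to $K\star B^0$. Using $a-\kappa/2=1/2$ and $P\,d\zeta(y)=-dV$, and integrating by parts, we find
$$L_+(K\star B^0)\equiv\tfrac12(K-K*G)\star P^2-\frac a2\int K_2V^2\,d\zeta .$$
Here $K-K*G=-K''*G\le\frac92G-c_0K$. Thus $B=B^0+\vartheta K\star B^0$ satisfies (3.5). ∎

Unless stated otherwise, we take $\vartheta=\sqrt\varepsilon$. Then $L_+B\le-c_0B_+^2+C\mu$, so along each $P$-characteristic
$$B(t)\le C\min\{B(t-\tau)_+,\,1/\tau\}+C\int_{t-\tau}^t\mu. \tag{3.7}$$

**Corollary 3.3 (One-sided bounds).** *We have $P,Q\le C\varepsilon^{1+\theta}$. If $P\ge-2\varepsilon$ at a point, then $P\ge-4\varepsilon$ on the whole backward $P$-characteristic from that point.*

*Proof.* For the first claim, use (3.4) and (3.7) with $\tau=\min(t,\varepsilon^{-1-\theta/2})$. If the second failed, $B$ would cross $[-\frac72\varepsilon,-\frac52\varepsilon]$ upward during some interval $I$. This would give $\varepsilon\le-c_0\varepsilon^2|I|+C\varepsilon^{2+\theta}(1+|I|)$, which is impossible. ∎

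Call a $P$-characteristic *regular* if $P\ge-4\varepsilon$ along it. By the mean value theorem, every unit interval contains the endpoint of a regular backward characteristic.

### 3.3. Flux across a regular characteristic

For a $P$-characteristic $X$ and an interval $I=[t_1-S,t_1]$, define the *defect* and the *strip mass*
$$\mathcal D=\int_I(e+\mu)(t,X)\,dt,\qquad \mathcal M(D)=\int_I\int_{0<x-X<D}\mu\,dx\,dt .$$

**Lemma 3.4 (First bounds on the defect).** *If $X$ is regular, then*
$$\mathcal D\lesssim\varepsilon^{1+\theta}+(|P|+\sqrt e)(t_1,X(t_1))+\varepsilon^{2+\theta}S. \tag{3.8}$$
*For $S\ge1$ and $L\ge0$, with $C_L=0$ when $L=0$,*
$$\mathcal D\lesssim C_L\int_IG*Q^2(t,X)\,dt+\mathrm e^{-L/5}\mathcal M(S^{1/3})+S^{1/3}. \tag{3.9}$$

*Proof.* Let $W(t)=\int K(\zeta(y)-\zeta(X))(P^2+Q^2)\,dy$. By (3.3) with $r=2$,
$$W'+c_0\mu(X)+c_0\int_{y<X}KQ^2\le C\int_{y>X}KQ^2+C\varepsilon e(X).$$
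Here the motion of the weight produces a term $\int K\,|\int_X^yP\,d\zeta|\,Z^2$. It is $O(\varepsilon e(X))$ by Cauchy–Schwarz and (3.2), because $\int Z^2\lesssim\varepsilon(\int Z^2)^{1/2}$ on unit intervals. Combining this with (3.5) for $\vartheta=1/5$ gives
$$\mathcal D\lesssim\varepsilon^{1+\theta}+(|P|+\sqrt e)(t_1,X(t_1))+\int_I\int_0^\infty\mathrm e^{-y/5}Q^2(t,X+y)\,dy\,dt .$$

Let $\Gamma=X+y$. Since $\frac d{dt}(G*z)(t,\Gamma)=G*((\Gamma'-\lambda_-)Q-F)$, Corollary 3.3 gives $\int_IG*|Q|(t,\Gamma)\,dt\lesssim\varepsilon+\varepsilon^{1+\theta}S$. The inequality $Q^2\le\Lambda|Q|+\Lambda^{2-r}|Q|^r$ with $\Lambda=\varepsilon^{1-\theta/2}$ now proves (3.8).

Next, test $(G*Q^2)_t+(G*(\lambda_-Q^2))_x=O(\mu)$ with $(1-(x-\Gamma)/D)_+$ on $x>\Gamma$, where $2D=S^{1/3}$. As $e/D\lesssim\mu+D^{-3}$, we obtain
$$\int_IG*Q^2(t,\Gamma)\,dt\lesssim\mathcal M(2D)+D+S/D^2\qquad(0\le y\le D).$$
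Use this for $L\le y\le D$, the bound $e\lesssim1$ for $y>D$, and $G*Q^2(t,X)$ for $y<L$. This proves (3.9). ∎

### 3.4. Rarefactions

**Lemma 3.5 (Rarefactions are subordinate).** *Let $h\ge1$ and $W,W^*\ge0$. Suppose $W(t,x)\le W^*(t',x')$ whenever $t-h\le t'\le t$ and $x'$ is within distance $1$, at time $t'$, of either characteristic through $(t,x)$. Then*
$$\iint WZ_+^3\lesssim\varepsilon^{3/4}\iint W^*\mu+\iint W\min\big\{\varepsilon^{1+\theta},\ h^{-1}+\min(\delta',t^{-1})\big\}^3 .$$

*Proof.* Since $P_+^3\lesssim B_+^3+\varepsilon^{3/2}\mu$, it suffices to treat $B_+$. Consider the points where $\beta<B\le2\beta$, with $\beta$ dyadic and $\beta\lesssim\varepsilon^{1+\theta}$. The last integral accounts for those with $\beta\le C(h^{-1}+\min(\delta',t^{-1}))$.

At the other points put $\tau=C_1/\beta$. Let $I_j$ be the integral of $\mu$ along the backward characteristic over $[(t-j\tau)_+,t]$. For $C\gg C_1\gg1$ we have $2\tau\le h$, and (3.5) and (3.7) give
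$$I_1\gtrsim\beta,\qquad \int_{(t-\tau)_+}^tP_+^2\lesssim I_2 .$$
Let $L=\log(1/\beta)$.

Suppose first that $I_2\le\beta L^{3/2}$. The characteristic flow from $t'\ge t-\tau$ to $t$ has Jacobian $\exp\int(aP+\bar aQ)$. Since $Q=-L_+s$, this is at most
$$C\exp(C\sqrt{\tau I_2})\lesssim\exp(CL^{3/4})\lesssim\beta^{-1/4}.$$
Using $W\lesssim WI_1/\beta$ and changing variables, we see that the $W$-measure of these points is $\lesssim\beta^{-9/4}\iint W^*\mu$.

Suppose next that $I_2>\beta L^{3/2}$. The characteristic has speed $1+O(\varepsilon)$, and $\varepsilon\tau\ge1$, so
$$W(t,x)I_2\lesssim\int_{(t-2\tau)_+}^t\int_{|x'-x+t-t'|\le C\varepsilon\tau}W^*\mu\,dx'\,dt' .$$
The $W$-measure of these points is thus $\lesssim\varepsilon\beta^{-3}L^{-3/2}\iint W^*\mu$.

Multiply both bounds by $\beta^3$ and sum over $\beta$. ∎

## 4. Entropies and one-sided levels

Fix a value $\theta_0$ of $\theta$ that is valid throughout Section 3, and set
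$$D_{\min}=\varepsilon^{-\theta_0/4},\qquad \mathfrak r(D)=\varepsilon^{2+\theta}\exp\big(-\theta(\log D)^{1/4}\big),\qquad k_D(y)=(1+|y|/D)^{-10}.$$

### 4.1. Corrected entropies

An Euler entropy pair satisfies $\psi_w=\lambda_+\eta_w$ and $\psi_z=\lambda_-\eta_z$. Put $\eta_u=\eta_w+\eta_z$. Let $A_+$ and $A_-$ be constants that agree, up to $O(\varepsilon)$, with $\rho\,\partial_w(\eta_u/\rho)$ and $\rho\,\partial_z(\eta_u/\rho)$.

**Lemma 4.1 (Cubic production).** *There are*
$$\hat\eta=\eta+\tfrac12G*(A_+P^2+A_-Q^2),$$
$$\hat\psi=\psi+\eta_u\sigma+\tfrac12G*(A_+\lambda_+P^2+A_-\lambda_-Q^2)+O(\varepsilon e),$$
*such that $\mathcal P:=\hat\eta_t+\hat\psi_x=O(\mu)$, with constants depending on $\eta$. If $A_\pm\ge0$, then*
$$\mathcal P\le-c_0\min(A_+,A_-)\,G*Z^3+C\,G*(Z_+Z^2)+C\varepsilon\mu. \tag{4.1}$$

*Proof.* By (2.2), $\eta_t+(\psi+\eta_u\sigma)_x=N$, where
$$N=\Sigma(\eta_u/\rho)_x=\sigma(A_+P+A_-Q)+O(\varepsilon\sigma Z).$$
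Write $N=G*N-(G_x*N)_x$. Add the convolution with $G$ of (3.3) for $r=2$, multiplied by $A_+/2$, and add the corresponding mirror identity. The terms $\sigma P$ and $\sigma Q$ cancel. All remaining cubic terms have nonnegative coefficients when $A_\pm\ge0$. ∎

The relative mechanical energy $E(U|\bar U)$ has $A_\pm=1/2$. We need three more pairs, depending smoothly on a level $|\ell|\le2\varepsilon$. With $v=w-\ell$, they satisfy
$$
\begin{aligned}
\eta_0&=1+O(\varepsilon), & \psi_0-\lambda_+\eta_0&=-\mathfrak a(U)v, & \mathfrak a&=a+O(\varepsilon),\\
\eta_1&=v(1+O(\varepsilon)), & \psi_1-\lambda_+\eta_1&=-\tfrac a2v^2(1+O(\varepsilon)), & A_\pm&>0,\\
\eta_2&=(z-\ell)^2(1+O(\varepsilon)), & \psi_2&=-(z-\ell)^2(1+O(\varepsilon)), & (A_+,A_-)&=(0,2),
\end{aligned}
$$
where $\mathfrak a$ is smooth.

By Galilean invariance it suffices to construct them for $\ell=0$. Solve the linear Goursat problem $2c\eta_{wz}+\bar a(\eta_w-\eta_z)=0$ with the following data.

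- For $\eta_0$, take $\eta=1$ on $z=0$, and $2c\eta_z+\bar a\eta=0$ on $w=0$.
- For $\eta_1$, take $\eta=w+w^2$ on $z=0$, and $\eta=0$ on $w=0$. Then $A_+=(3-\bar a)/2$ and $A_-=a/2$.
- For $\eta_2$, take $\eta=0$ on $z=0$, and $\eta=z^2$ on $w=0$. The equation forces $\eta_z=0$ on $z=0$.

In the first two cases we can take $\psi=\lambda_+\eta$ on $w=0$. The fluxes then follow from $\partial_w(\lambda_+\eta-\psi)=a\eta$.

For two $P$-characteristics $X\le\tilde X$, the quantity $\Delta=\int_X^{\tilde X}\hat\eta_0\asymp\tilde X-X$ satisfies
$$\Delta'=\big[\mathfrak a(U)(w-\ell)\big]_X^{\tilde X}+O\Big(e(X)+e(\tilde X)+\int_X^{\tilde X}\mu\Big). \tag{4.2}$$

**Lemma 4.2 (Local energy).** *On every space-time square of side $R\ge1$,*
$$\iint\mu\lesssim\varepsilon^2R. \tag{4.3}$$
*Moreover $|U|^2+e\lesssim\delta^2\mathrm e^{Ct}$, and for $t\ge1$ and all $x_0$,*
$$\int k_t(x-x_0)(|U|^2+e)(t,x)\,dx\lesssim\delta^2t+1/t. \tag{4.4}$$

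*Proof.* Take $E=E(U|0)$, so that $\hat E\asymp|U|^2+G*Z^2$, and let $k=k_R(x-x_0)$. By (4.1),
$$\frac d{dt}\int k\hat E+c_0\int k\mu\le\frac CR\int k\hat E+C\int kZ_+^3 .$$
With $R=1$ and $Z_+^3\le Z^2$, Gronwall's inequality gives the pointwise bound.

Next apply Lemma 3.5 with $h=R$, $W=k$ on a time interval of length $R$, and $W^*=Ck$ on the doubled interval. The supremum $M$ of the left side of (4.3) then satisfies $M\lesssim\varepsilon^2R+\varepsilon^{3/4}M$. The same argument on $[0,t]$ with $R=t$ gives (4.4). ∎

On intervals of length $D\ge D_{\min}$, the mean of $Z$ is $O(\varepsilon^{1+\theta})$ by Corollary 3.3. Interpolation with $Z^r$ shows that the mean of $e$ is $O(\varepsilon^{2+\theta})$. By (4.3), its mean over a square of side $D$ is also $O(D^{-2/3})$. Hence, for $|\Gamma'|\le2$ and $|I|=S\ge D\ge D_{\min}$,
$$\frac1D\int_I\int k_D(x-\Gamma)\,e\,dx\,dt\lesssim S\,\mathfrak r(D). \tag{4.5}$$

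From now on $I=[t_1-S,t_1]$ with $t_1\ge2S$, and $X$ is a regular $P$-characteristic. We write $\int_\pm$ for integration over $\pm(x-X)>0$, with $k_D=k_D(x-X)$. A *cutoff* is a function $\varphi$ that increases from $0$ to $1$ on $I$, with $\varphi'\lesssim1/D$.

**Lemma 4.3 (One-sided dissipation).** *For $S\ge D\ge D_{\min}$ and any cutoff,*
$$\int_I\varphi\int_\pm k_D\,G*(Z_+Z^2)\lesssim\varepsilon^\theta\Big(\int_I\varphi\int_\pm k_D\mu+\mathcal D\Big)+S\mathfrak r(D). \tag{4.6}$$
*If $A_+,A_->0$, then*
$$\int_I\varphi\int_\pm k_D(\mathcal P+c_0\mu)\le C\big(\mathcal D+S\mathfrak r(D)\big). \tag{4.7}$$
*For the minus sign, $C\varepsilon^\theta\mathcal M(CD^{1-\theta})$ must be added to both right sides.*

*Proof.* The part of the convolution that comes from the other side of $X$ contributes $O(\varepsilon\mathcal D)$. Apply Lemma 3.5 with $h=D^{1-\theta}$, where $\theta\ll\theta_0$, and with $W=\varphi k_D$ on the chosen side. We may take $W^*=C(\varphi+h/D)k_D$ for times in $[t_1-S-h,t_1]$. It is supported in $x\ge X-1$ for the plus sign and in $x\le X+Ch$ for the minus sign.

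By (4.3), the term $h/D$ contributes $O(S\mathfrak r(D))$. So does the last term of Lemma 3.5, which is $\lesssim DS\min(\varepsilon^{1+\theta_0},1/h)^3$. The inequality $Z_+Z^2\le\varepsilon^\theta Z^3+\varepsilon^{-2\theta}Z_+^3$, with a smaller $\theta$, gives (4.6). Finally $\int_\pm k_D\mu\lesssim\int_\pm k_DG*Z^3+\mu(X)$, so (4.1) gives (4.7). ∎

### 4.2. One-sided levels

For $D\ge1$, define $w_D^\pm(t,x)$ as the level $\ell\in[-2\varepsilon,2\varepsilon]$ for which
$$\int_{\pm(y-x)>0}k_D(\xi)\,\hat\eta_1\,dy=0,\qquad \xi(y)=\int_x^y\hat\eta_0 .$$
The $\ell$-derivative of this integral is $-\frac D9(1+O(\varepsilon))$. The level is therefore unique and $C^1$, with $|\partial_xw_D^\pm|\lesssim1/D$. Up to an error controlled by $e$, it is an average of $w$ with weight comparable to $k_D$. Thus, for every $\ell$,
$$(w_D^\pm-\ell)_+\lesssim\frac1D\int_{\pm(y-x)>0}k_D(y-x)\big((w-\ell)_++e\big)\,dy, \tag{4.8}$$
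and likewise for negative parts. The mirror construction defines $z_D^\pm$, where the sign again indicates the side of $x$.

Along $X$, put
$$v=w-w_D^\pm(t,X),\qquad \langle g\rangle_\pm=\int_\pm|k_D'|\,g,\qquad \mathcal V_\pm=v(X)^2+\langle v^2\rangle_\pm .$$

**Lemma 4.4 (Evolution of the levels).** *Along $X$,*
$$\pm\frac D9\frac{dw_D^\pm}{dt}+c_0\mathcal V_\pm\le\pm\int_\pm k_D\mathcal P_1+Ce(X)+C\int_\pm k_D\Big(\frac eD+\varepsilon\mu\Big). \tag{4.9}$$

*Proof.* Let $f_i=\hat\psi_i-\lambda_+\hat\eta_i$, and note that $\int_\pm k_D'(\xi)\hat\eta_0=\mp1$. With $\ell$ frozen, the time derivative of the defining integral is
$$\int_\pm k_D(\xi)\mathcal P_1+\int_\pm k_D'(\xi)\Big[(f_1-f_1(X))\hat\eta_0-(f_0-f_0(X))\hat\eta_1+\hat\eta_1\int_X^y\mathcal P_0\Big].$$
The last term contributes $O(\varepsilon\int_\pm k_D\mu)$. The rest of the bracket equals
$$\tfrac a2(v-v(X))^2+O\big(\varepsilon v^2+\varepsilon v(X)^2+e+e(X)\big).$$
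By (4.8) with $\ell=w(X)$ and Cauchy–Schwarz,
$$\mathcal V_\pm\lesssim\langle(v-v(X))^2\rangle_\pm+D^{-1}\int_\pm k_De .$$
Since $k_D(\xi)=(1+O(\varepsilon))k_D$, implicit differentiation gives (4.9). ∎

Combining (4.5), (4.7) and (4.9), we obtain, for $S\ge D\ge D_{\min}$,
$$\frac D9\Big(w_D^+(t_1)-\int_I\varphi'w_D^+\Big)+c_0\int_I\varphi\Big(\mathcal V_++\int_+k_D\mu\Big)\le C\big(\mathcal D+S\mathfrak r(D)\big). \tag{4.10}$$
Letting $\varphi$ rise during a time $D$, and using (4.3) for that time, gives
$$\mathcal M(D)+\int_I\Big(\mathcal V_++\int_+k_D\mu\Big)\lesssim\varepsilon D+\mathcal D+S\mathfrak r(D). \tag{4.11}$$

## 5. No defect on sonic curves

By Lemma 3.4, a large defect requires steep $Q$-waves to cross $X$ at a steady rate. We exclude this by showing that $z$ is nearly monotone along curves parallel to $X$.

**Lemma 5.1 (Transfer to the characteristic).** *Let $D_{\min}\le y\le S$, and let $\bar z(t)$ be Lipschitz with $|\bar z|\le2\varepsilon$. Then*
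$$
\begin{aligned}\int_I\big((z-\bar z)^2+G*Q^2\big)(X)\lesssim{}&\int_I\big((z-\bar z)^2+e\big)(X+y)+y^2\int_I|\bar z'|^2\\&+\varepsilon^\theta\mathcal D+y+S\mathfrak r(y).\end{aligned}
$$

*Proof.* Use $\eta_2$ with $\ell=\bar z(t)$. Its flux relative to $X$ is
$$\hat\psi_2-X'\hat\eta_2=-(2+O(\varepsilon))\big((z-\bar z)^2+G*Q^2\big)+O(\varepsilon e).$$
Integrate over $0<x-X<y$ with the weight $1+(x-X)/y$. The derivative of the weight supplies the dissipation $y^{-1}\iint(z-\bar z)^2$. By Young's inequality, this controls the term $O(|\bar z'||z-\bar z|)$ caused by the moving level. The other terms are bounded by (4.1), (4.5), (4.6) and (4.11). ∎

Fix $y\ge1$, $1\le T\le S/10$ and $1\le\tau_0\le t_1-S$. Let $Y$ be the backward $Q$-characteristic from $A=(t,X(t)+y)$. For $1/\tau\le\beta\le1$, set
$$\mathcal N(\tau,\beta)=\frac1\tau\int_{t-2\tau}^{t-\tau/4}\Big[e(Y)+\int_{|x-Y|\le\tau/10}k_{\beta\tau}(x-Y)\Big(\mu+\frac e{\beta\tau}\Big)dx\Big]dt' .$$
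If $Q(A)<-2\varepsilon$, put $\Theta(A)=|Q(A)|$. Otherwise $Y$ is regular, and we put
$$\Theta(A)=\int_{t-\tau_0}^te(Y)\,dt'+\sum_{\tau}\inf_\beta\Big(\beta+\frac{\mathcal N(\tau,\beta)}\beta\Big)+\frac1T\int_{t-T}^t\int_{y\le x-X\le y+3T}\mu .$$
The sum runs over $\tau=2^{-j}T\ge\tau_0$, $j\ge0$.

**Lemma 5.2 (Approximate monotonicity).** *There is a function $\hat z$ on $I$ such that $\hat z(t)-Ct/T$ is nonincreasing and $|z(A)-\hat z(t)|\lesssim\Theta(A)$.*

*Proof.* *Step 1: $z$ is nearly constant along a regular $Y$.* Fix $\tau$ and $\beta$. Let $h=\beta\tau$ and $\omega=\beta+\mathcal N/\beta$. The mirror image of (4.9) reads
$$\pm h(z_h^\pm)'+c_0\mathcal V_\pm\le g,\qquad \int_{t-2\tau}^{t-\tau/4}g\lesssim\tau(\mathcal N+\beta^2)=h\omega,$$
with $g\ge0$. The term $\beta^2$ bounds the tails $|x-Y|>\tau/10$, by (4.3).

Add the two inequalities and use $\mathcal V_++\mathcal V_-\gtrsim(z_h^+-z_h^-)^2$. Testing with the square of a bump function shows that $\mathcal V_++\mathcal V_-$ has mean $O(\omega^2)$ on $[t-\frac32\tau,t-\frac13\tau]$. Hence $|z_h^+-z_h^-|\lesssim\omega$ at some time before, and at some time after, the interval $I_\tau=[t-\frac54\tau,t-\frac25\tau]$.

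Up to errors $O(\omega)$, the level $z_h^+$ decreases and $z_h^-$ increases. Both are therefore constant on $I_\tau$ up to $O(\omega)$, and so is $z(Y)$ in mean. Consecutive intervals $I_\tau$ overlap in a fixed proportion. On $[t-\tau_0,t]$ we use $|L_-z|\lesssim e$. Summing gives
$$\frac1T\int_{t-T}^t\big(|z(Y)-z(A)|+e(Y)\big)\,dt'\lesssim\Theta(A).$$

*Step 2: characteristics do not cross.* Let $A$ and $\tilde A$ correspond to times $t<\tilde t$. We claim that
$$z(\tilde A)-z(A)\le C\big((\tilde t-t)/T+\Theta(A)+\Theta(\tilde A)\big).$$
This is trivial if $\tilde t-t>T/10$, or if $Q<-2\varepsilon$ at either point. Otherwise $Y\le\tilde Y$ are regular. Integrate the mirror image of (4.2) over $[t-T/2,t]$, with $\ell=\frac12(z(A)+z(\tilde A))$. Since $\Delta\ge0$ and $\Delta(t)\lesssim\tilde t-t$, Step 1 gives the claim.

Now take $\hat z(t)=\inf_{t'\le t}\{(z+C\Theta)(A(t'))+C(t-t')/T\}$, with $t'\in I$. ∎

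Truncating $\hat z$ to an interval of bounded length preserves the one-sided bound. The truncated function has total variation $O(S/T)$.

**Proposition 5.3 (No defect).** *If $X$ is regular and $S\ge D_{\min}/\varepsilon$, then $\mathcal D\lesssim S\,\mathfrak r(S)$.*

*Proof.* By (3.8), $\mathcal D\lesssim\varepsilon^{2+\theta}S$. After a weighted geometric mean, it suffices to prove $\mathcal D\lesssim S\tilde{\mathfrak r}$ for large $S$, where $\tilde{\mathfrak r}=\exp(-\theta(\log S)^{1/4})$.

*Step 1: choice of a strip.* By (4.11), $\mathcal M(S^{1/3})\lesssim\mathcal D+S\tilde{\mathfrak r}$. By (4.3), this remains true if the time interval is extended backward by $S^{1/3}$. Let $\Lambda=\exp((\log S)^{1/4})$. There are $\gtrsim(\log S)^{3/4}$ disjoint strips
$$d\le x-X\le10\Lambda d,\qquad S^{1/10}\le d\le S^{1/5}.$$
One of them has $\mu$-mass $S\bar\mu\lesssim(\log S)^{-3/4}(\mathcal D+S\tilde{\mathfrak r})$.

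*Step 2: the mean of $\Theta^2$.* Take $T=\Lambda d$ and $\tau_0=d^{1/10}$, and average over $(t,y)\in I\times[d,2d]$. Let $\mu_\tau$ be the $\mu$-mass of the region that defines $\mathcal N(\tau,\beta)$. This region lies in the chosen strip and within distance $C\tau$ of $A$. By Fubini's theorem, $\mu_\tau/\tau$ has mean $\lesssim\bar\mu\min(1,\tau/d)$.

The mirror image of (3.9) with $L=0$, and the inequality $e/h\lesssim\mu+h^{-3}$, give $\mathcal N\lesssim\mu_\tau/\tau+\tau^{-1/2}$ for $\beta\ge\tau^{-1/4}$. Therefore
$$\inf_\beta(\beta+\mathcal N/\beta)\lesssim(\mu_\tau/\tau)^{1/2}+\tau^{-1/4}.$$
The first term of $\Theta$ has mean $O(\tau_0^2d^{-2/3})$, and the last has mean $O(\bar\mu)$. The mean of $Q(A)^2+e(A)$ is $O(d^{-2/3})$. By Minkowski's inequality, $\min(\Theta,1)^2+e(A)$ has mean $\lesssim\bar\mu\log^2\Lambda+\tilde{\mathfrak r}$. Fix $y$ for which this holds for the mean in $t$.

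*Step 3: absorption.* Truncate $\hat z$ to $[-\varepsilon,\varepsilon]$ and mollify it at scale $d$ to obtain $\bar z$. Then $\int_I(|\hat z-\bar z|^2+d^2|\bar z'|^2)\lesssim S/\Lambda$. Lemmas 5.1 and 5.2 and estimate (3.9) yield
$$\mathcal D\lesssim\big(C_L(\log S)^{-1/4}+C_L\varepsilon^\theta+\mathrm e^{-L/5}\big)\mathcal D+(1+C_L)S\tilde{\mathfrak r}.$$
Choose $L$ large, and then $\varepsilon$ small and $S$ large. ∎

## 6. The uniform amplitude bound

Let $t_\varepsilon=\mathrm e^{1/\varepsilon}$. By Lemma 4.2 we can choose $\delta$ so that $|U|+e\le\varepsilon^{10}$ for $t\le t_\varepsilon$. Only times larger than $t_\varepsilon/4$ occur in the estimates below. At such times, (4.4) and (4.8) give
$$|w_D^\pm|+|z_D^\pm|\lesssim\varepsilon^2\qquad\text{when }D\asymp\varepsilon^3t. \tag{6.1}$$
We transfer this bound to smaller scales. From now on $\varphi(t)=((t-t_1+S)/S)^{10}$ on $I$.

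### 6.1. Upper bounds

**Lemma 6.1 (Upper step).** *Let $D\ge D_{\min}$ and $S\ge D/\varepsilon$. Along $X$, for $g=w_{2D}^+$ or $g=w$,*
$$w_D^+(t_1)\le\int_I\varphi'g\,dt+C\Big(\frac DS+\frac SD\mathfrak r(D)\Big). \tag{6.2}$$
*If $\varrho\ge1/\varepsilon$, $D'=2^ND$ and $t\ge C\varrho D'$, then for some $t'\le t$ with $t-t'\lesssim\varrho D'$,*
$$w_D^+(t)\le w_{D'}^+(t')+C\big(1/\varrho+\varrho\,\mathfrak r(D)\big). \tag{6.3}$$

*Proof.* By (4.8), $|g-w_D^+|\lesssim\mathcal V_+^{1/2}+D^{-1}\int k_De$. Since $\varphi'^2\lesssim\varphi/S^2$, the term $D\varphi'\mathcal V_+^{1/2}$ is absorbed in (4.10) at the pointwise cost $CD^2/S^2$. Proposition 5.3 gives (6.2).

For (6.3), apply (6.2) at the scales $2^jD$, $0\le j<N$, with $S_j=\varrho\,2^jD\min(j+1,N-j)^2$. After each step, continue from a time at which $g$ is at least its average. ∎

### 6.2. Lower bounds

A $Q$-shock lowers $w$, so the reverse step needs a bound on the dissipation to the left of $X$.

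**Lemma 6.2 (Lower step).** *There is $\nu=\nu(\gamma)\in(0,\frac1{100})$ with the following property. Let $0<b\le\varepsilon$, $D\ge D_{\min}$, $b^{-1-\nu}\le S/D\le b^{-1-2\nu}$ and $t_1\ge10S$. Assume one of the following.*

*(a) $b=\varepsilon$.*

*(b) $\log D\ge\log^5(1/b)$, and for a constant $U_*=(w_*,z_*)$ with $|U_*|\le2\varepsilon$,*
$$|U-U_*|\lesssim b+\Xi\qquad\text{on }\{t_1-2S\le t\le t_1,\ 0\le x-X\le t_1-t\},$$
*where $\Xi\ge0$ has mean $O(D^{-1/10})$ on every square of side $D^{1/2}$.*

*Then along $X$, for $g=w_{2D}^-$ or $g=w$,*
$$w_D^-(t_1)\ge\int_I\varphi'g\,dt-Cb^{1+\nu}. \tag{6.4}$$

*Proof.* In case (a), take $U_*=0$. We may assume $\log D<\log^5(1/\varepsilon)$, since otherwise (b) holds. In case (b), call a quantity *negligible* if it is $O(b^{10})$. This includes $D^{-\theta}$ and $\mathfrak r(D^\theta)^{1/2}\log D$.

*Step 1: bounds on characteristics.* In case (b), consider a regular $P$-characteristic on a time interval of length between $D^{3/4}$ and $2S$. Suppose that $|U-U_*|\lesssim b+\Xi$ in the strip of width $D^{2/3}$ on its right, except during a final time $O(D^{2/3})$.

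Apply (4.11) and (4.8) at scale $D^{1/2}$, together with Proposition 5.3. They show that $(|w-w_*|-Cb)_+^2$ has negligible mean on the characteristic. Lemma 5.1, with $\bar z=z_*$ and a suitable $y\in[D^{1/2},2D^{1/2}]$, controls $z$. Thus
$$\text{the mean of }|U-U_*|^2\text{ along the characteristic is }O(b^2). \tag{6.5}$$
The mirror statement holds for $Q$-characteristics. In case (a), (6.5) is trivial.

Let $T=b^{1/4}S$ and $t_2=t_1-b^{1/8}S$. We claim that
$$\int_{t_1-3S/2}^{t_2}\int_{0<x-X<10T}\mu\lesssim b^{5/4}S. \tag{6.6}$$
By (4.8), $|w_T^+-w_*|$ has mean $O(b)$ on $[t_1-2S,t_1-\frac32S]$ and on $[t_2,\frac12(t_1+t_2)]$. Indeed, the part of $k_T$ outside the region in (b) has relative mass $O(b^{9/8})$. Now use (4.10) at scale $T$, with a cutoff that rises on the first interval and ends at a suitable time in the second.

*Step 2: slow variation of $z$ on $X$.* We apply Lemma 5.2 with this $T$. In case (a), let $y\in[1,2]$ and $\tau_0=\varepsilon^{-1-\theta_0/2}$. In case (b), let $y\in[D^{1/2},2D^{1/2}]$ and $\tau_0=D^{1/20}$. We show that the mean of $\Theta$ over these $y$ and over $t\in[t_1-S,t_2]$ is $O(b^{1+\theta})$.

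In case (a), $|Q(A)|$ and the first term of $\Theta$ have mean $O(\varepsilon^{1+\theta})$, by (3.8) for $Y$ and Proposition 5.3 for $X$. In case (b), they have mean $O(D^{-\theta})$ by (4.3). The last term of $\Theta$ has mean $O(b^{5/4})$ by (6.6).

For the choices of $\beta$ below, the two terms of $\mathcal N$ containing $e$ are $O(\mathfrak r(\beta\tau))$, by Proposition 5.3 and (4.5). For the term containing $\mu$ we distinguish two ranges.

- Suppose that (a) holds or that $\tau\ge b^5S$. By (6.5), $Y$ stays within $Cb\tau$ of the line of speed $\lambda_-(U_*)$ through $A$. For $\beta\le b$, Fubini's theorem and (6.6) bound the mean of this term by $Cb^{9/4}$. Taking $\beta=b^{1+\theta}$ with $\theta$ small, each scale contributes $O(b^{1+\theta})$. There are $O(\log^5(1/b))$ such scales.
- Suppose that (b) holds and $\tau<b^5S$. By (4.11), the mean is $\lesssim\tau/S+\mathfrak r(D^{1/40})$. Take $\beta$ equal to the square root of this quantity. These scales contribute $O(b^2)$ in total.

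Fix $y$ for which the mean in $t$ is $O(b^{1+\theta})$. In case (b), require also that $\Xi+e$ have negligible mean on $X+y$. Truncate $\hat z$ to $[z_*-Cb,z_*+Cb]\cap[-2\varepsilon,2\varepsilon]$. Then $(z(A)-\hat z)^2$ has mean $O(b^{2+\theta})$.

Extend $\hat z$ by constants outside $[t_1-S,t_2]$, and let $\bar z$ be its mollification at scale $b^{3/2}S$. The mean square error is $O(b^{9/4})$. We pass from $X+y$ to $X$ using $|z(A)-z(X)|^2\lesssim e(X)$ in case (a), and Lemma 5.1 in case (b). On $[t_2,t_1]$ we use (6.5). Together with Step 1, this gives
$$\int_I\big((z-\bar z)^2+|U-U_*|^3\big)(X)\lesssim b^{2+\theta}S,\qquad|\bar z-z_*|\lesssim b,\qquad|\bar z'|\lesssim\frac{b^{1/2}}D. \tag{6.7}$$

*Step 3: relative energy on the left.* Extend $\bar z$ from $X$ so that it is constant on lines of speed $\lambda_-(U_*)$. Then $\bar U=(w_*,\bar z)$ solves the Euler equations up to $O(b^{3/2}/D)$. Let $\Psi$ be the flux of $E=E(U|\bar U)$. Lemma 4.1 and the relative energy identity [7] give
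$$\hat E_t+\hat\Psi_x\le\mathcal P+Cb^{1/2}D^{-1}\big(|U-\bar U|^2+b^2+e\big).$$
The quadratic parts of $E$ and $\Psi$ are diagonal in $(w,z)$, with ratios $\lambda_\pm(\bar U)$. Therefore
$$\hat\Psi-X'\hat E\le-c_0(z-\bar z)^2+C\big(\varepsilon|w-w(X)|^2+|U(X)-U_*|^3+b^3+e\big).$$
On $X$ itself, $|\hat\Psi-X'\hat E|$ has time integral $O(b^{2+\theta}S)$, by (6.7) and Proposition 5.3.

Let $\mathcal Z=\langle(z-\bar z)^2\rangle_-$ and $\mathcal Y=\mathcal V_-+\mathcal Z+|U(X)-U_*|^2+b^2$. Splitting at $X-x=b^{-1/3}D$ gives
$$\int_-k_D\big(|U-\bar U|^2+b^2\big)\lesssim b^{-1/3}D\,\mathcal Y .$$
Also $b^{-1/3}D\varphi'\lesssim b^{2/3}\varphi^{9/10}\lesssim b^{1/3}\varphi+b^3$. Multiply the energy inequality by $\varphi k_D$ and integrate over $x<X$. Using (4.5) and (4.7), we get
$$\int_I\varphi\Big(\mathcal Z+\int_-k_D\mu\Big)\lesssim b^{2+\theta}S+\varepsilon^{1/6}\int_I\varphi(\mathcal V_-+\mathcal Z).$$
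The extra strip term in (4.7) is $O(b^{2+\theta}S)$ by (4.11).

Absorb $\mathcal Z$, and insert the result into (4.9) using $|\mathcal P_1|\lesssim\mu$. As in Lemma 6.1, we obtain (6.4) with error $C(D/S+b^{2+\theta}S/D)$. The exponent $\theta$ does not depend on $\nu$, so we may choose $3\nu\le\theta$. ∎

### 6.3. A barrier for the density

With $b=\varepsilon$, Lemma 6.2 loses $\varepsilon^{1+\nu}$ at each scale, and the number of scales is unbounded. To sum the losses, we show that the flow is almost constant in the backward cone of a density minimum.

The difference $\Phi_D=w_D^--z_D^+$ measures the density at scale $D$. Set
$$\omega_0=\varepsilon^{1+\nu/8},\qquad\Lambda_0=\varepsilon^{-\nu/16},\qquad\omega(\Lambda)=\omega_0(\Lambda_0/\Lambda)^{4/\nu}.$$

**Proposition 6.3 (Density barrier).** *If $\log D\ge\Lambda_0$ and $\log(t/D)\ge\Lambda_0$, then*
$$\Phi_D(t,x)>-3\omega_0-\omega(\log D)+\omega(\log(t/D)). \tag{6.8}$$

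*Proof.* *Step 1: first contact.* The right side is at most $-2\omega_0$, so (6.8) holds for $t\le t_\varepsilon$. It also holds when $\log(t/D)\le2\Lambda_0$. Indeed, $O(\Lambda_0)$ applications of Lemma 6.2(a) and its mirror image reach the scale in (6.1), and $\Lambda_0\varepsilon^{1+\nu}\ll\omega_0$.

If the proposition fails, there is therefore a first time $t_*$ at which equality holds, at some $x_*$ and $D$ with $\log(t_*/D)>2\Lambda_0$. Let
$$\Lambda=\min(\log D,\log(t_*/D)),\qquad b_*=\varepsilon(\Lambda_0/\Lambda)^{4/\nu}.$$
Since $b_*\ge\Lambda^{-C}$, the condition on $\log D$ in Lemma 6.2(b) holds for all $b\ge b_*$. Moreover, every length $Db_*^{-C}$ is much smaller than $t_*$.

Choose regular backward $P$- and $Q$-characteristics $X\le Y$ ending at time $t_*$ within distance $1$ of $x_*$. Put $w_*=w_D^-(t_*,X)$ and $z_*=z_D^+(t_*,Y)$. Then $w_*-z_*=\Phi_D(t_*,x_*)+O(1/D)$. Choose $D_\flat\asymp D^{1/100}$ with $D/D_\flat$ a power of two. For $R\le t_*/2$, define
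$$\mathcal C(R)=\{t_*-R\le t\le t_*,\ X\le x\le Y\},$$
$$\mathcal E(R)=\sup_{\mathcal C(R)}\max\big(w^+_{D_\flat}-w_*,\ z_*-z^-_{D_\flat},\ 0\big)\le4\varepsilon .$$

In these cones $\Phi_{D_\flat}\ge w_*-z_*-Cb_*$. This follows from (6.8) up to time $t_*$ if $\log D_\flat\ge\Lambda_0$, and from $b_*\gtrsim\varepsilon$ otherwise. By (4.8), the levels at scale $D_\flat$ differ from $w$ and $z$ by $O(\Xi)$, where
$$\Xi(t,x)=\int(1+|y-x|/D_\flat)^{-9}(Z+e)(t,y)\,dy .$$
By (4.3), $\Xi$ has mean $O(D_\flat R^{-1/3})$ on squares of side $R$. We now have upper bounds for $w-w_*$ and $z_*-z$, and a lower bound for their sum. Hence
$$|U-U_*|\lesssim\mathcal E(R)+b_*+\Xi\qquad\text{on }\mathcal C(R). \tag{6.9}$$

*Step 2: improvement of the excess.* Let $\nu_1=\nu/20$, $D_j=2^jD$ and
$$M=\max\Big(b_*,\ \sup_{j\ge0,\ D_j\le t_*/2}2^{-j\nu_1}\mathcal E(D_j)\Big).$$
We claim that, whenever $M2^{N\nu_1}\le\sqrt\varepsilon$,
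$$\mathcal E(D_N)\lesssim(M2^{N\nu_1})^{(1-2\nu_1)(1+\nu/2)}. \tag{6.10}$$
Set
$$b_j=\min\big(\varepsilon,(M2^{j\nu_1})^{1-2\nu_1}\big),\quad S_j=D_jb_j^{-1-\nu},\quad b=b_N,\quad S=b^{-\nu}S_N .$$
By (6.9) and the definition of $M$, we have $|U-U_*|\lesssim b_j+\Xi$ on $\mathcal C(Cb_j^{-\nu}S_j)$. Apply Lemma 6.2(b) along $X$ with $(b_j,D_j,S_j)$ for $j<N$, and then with $(b,D_N,S)$ and $g=w$. The $S_j$ grow geometrically. So do the $b_j$, except for $O(\log(1/\varepsilon))$ indices. Thus
$$w_*\ge\int\varphi_1'\,w(X)\,dt-Cb^{1+\nu/2}.$$

Let $(t,x)\in\mathcal C(D_N)$, and let $\tilde X\ge X$ be a regular $P$-characteristic ending in $[x,x+1]$ at time $t$. Apply (6.3) from $D_\flat$ to $D_N$ with $\varrho=b^{-1-\nu}$, and then (6.2). This gives
$$w_{D_\flat}^+(t,x)\le\int\varphi_2'\,w(\tilde X)\,dt+Cb^{1+\nu/2}.$$

The cutoffs $\varphi_1$ and $\varphi_2$ have length $S$ and end in $[t_3,t_*]$, where $t_3=t_*-CS_N$. Estimate (6.5) applies to both $X$ and $\tilde X$. By Cauchy–Schwarz, we can replace both cutoffs by the cutoff $\varphi$ ending at $t_3$, at the cost $Cb(S_N/S)^{1/2}=Cb^{1+\nu/2}$.

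Estimate (6.5) also gives $\tilde X-X\lesssim bS$ on $[t_3-S,t_3]$, and $\tilde X-X\lesssim b^{1+\nu/2}S$ at time $t_3$. In particular, (6.6) bounds the $\mu$-mass between the curves by $Cb^{5/4}S$.

Multiply (4.2), with $\ell=w_*$, by $\varphi'$ and integrate. Since $\varphi''\ge0$, $\Delta\ge0$ and $\mathfrak a(U)=\mathfrak a(U_*)+O(|U-U_*|)$,
$$\int\varphi'\big(w(\tilde X)-w(X)\big)\,dt\le C\big(\Delta(t_3)/S+b^{5/4}\big)\lesssim b^{1+\nu/2}.$$
Therefore $w_{D_\flat}^+(t,x)\le w_*+Cb^{1+\nu/2}$. Together with the mirror estimate, this proves (6.10).

*Step 3: contradiction.* The exponent in (6.10) exceeds one. Hence $2^{-N\nu_1}\mathcal E(D_N)\le M/2$ whenever (6.10) applies. For all other $N$, the same bound follows from $\mathcal E\le4\varepsilon$. Thus $M=b_*$, and (6.10) gives $\mathcal E(R)\lesssim b_*^{1+\nu/4}$ for $R=D_N\asymp D/b_*$.

Average (4.8) and its mirror image over the square of side $R/10$ centered at $(t_*-R/2,x_*)$. The tails outside $\mathcal C(R)$ contribute $O(b_*^9)$. At some point of the square,
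$$\Phi_{2D}\le\Phi_D(t_*,x_*)+Cb_*^{1+\nu/4}.$$
At that earlier time, (6.8) holds at scale $2D$ and gives
$$\Phi_{2D}\ge\Phi_D(t_*,x_*)+c_0\,\omega(\Lambda)/\Lambda .$$
Since $b_*^{1+\nu/4}=\varepsilon^{\nu/16}\omega(\Lambda)/\Lambda$, these inequalities are incompatible. ∎

*Proof of Proposition 2.3.* Corollary 3.3 improves the bounds on $P$ and $Q$. Let $t\ge t_\varepsilon$ and $x\in\mathbb R$. Choose endpoints $x_\pm=x\pm\varepsilon^{-\theta_0/2}+O(1)$ of regular $P$-characteristics. Since $P\le C\varepsilon^{1+\theta_0}$, estimate (4.8) gives
$$w^-_{D_{\min}}(t,x_+)-C\varepsilon^{1+\theta}\le w(t,x)\le w^+_{D_{\min}}(t,x_-)+C\varepsilon^{1+\theta}.$$
Apply (6.3) with $\varrho=\varepsilon^{-1-\theta}$, for a small $\theta$, up to the scale in (6.1). This gives $w\le C\varepsilon^{1+\theta}$. By symmetry, $z\ge-C\varepsilon^{1+\theta}$.

Next apply Lemma 6.2(a) from $D_{\min}$ up to a scale $D\in[\mathrm e^{\Lambda_0},2\mathrm e^{\Lambda_0}]$. The total loss is $O(\Lambda_0\varepsilon^{1+\nu})$. At that scale, Proposition 6.3 gives
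$$w_D^-=\Phi_D+z_D^+\ge-4\omega_0-C\varepsilon^{1+\theta}.$$
With the mirror estimate, we conclude that $|U|\le C\varepsilon^{1+\theta}\le\varepsilon/2$. ∎

## 7. Global existence and the $\alpha\to0^+$ limit

### 7.1. Removing the truncation

*Proof of Theorem 2.2(i).* *Step 1: global approximate solutions.* Mollify $U_0$ at scale $1/n$ and solve the approximate system. Proposition 2.3 propagates (2.4). By (2.3) and Lemma 3.1, $L_+(\rho^aP)\ge-C_n$, and similarly for $Q$. The solutions $U_n$ are therefore global.

By Lemma 3.1 and (2.2), a subsequence converges locally uniformly to some $U$. Its derivatives converge weakly in $L^q_{\rm loc}$ for every $q<1+2/a_s$, a range that includes some $q>3$. Hence $\chi(P_n),\chi(Q_n)\to0$ in $L^1_{\rm loc}$. Write $P,Q,\sigma$ for the weak limits of $P_n,Q_n,\sigma_n$, and use a bar for other weak limits.

*Step 2: products.* We use the following form of the div–curl lemma [17, 18]. Suppose two sequences of planar vector fields converge weakly in $L^3$ and $L^{3/2}$, with divergences precompact in $W^{-1,3}_{\rm loc}$ and $W^{-1,3/2}_{\rm loc}$. Then their determinant converges in distributions to the determinant of the limits.

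For the first field take $g(P_n)(1,\lambda_+)$, where $g(\xi)$ is $\xi$ or a polynomial times $\mathrm e^\xi$. Its divergence is locally bounded in $L^{3/2}$. For the second take $Q_n(1,\lambda_-)$, $Q_n^2(1,\lambda_-)$ or $(0,\sigma_n)$. Its divergence is locally bounded in $L^1$. Since $\lambda_+\ne\lambda_-$, the weak limits of $g(P_n)Q_n$, $g(P_n)Q_n^2$ and $g(P_n)\sigma_n$ factor.

*Step 3: strong convergence.* Let
$$\mathcal F(\xi)=\mathrm e^\xi\Big(-\tfrac\kappa2\xi^2+a\xi+(a\xi+\bar a)Q+\tfrac12\overline{Q^2}-\sigma\Big).$$
By (2.3) and Step 2,
$$(\overline{\mathrm e^P})_t+(\lambda_+\overline{\mathrm e^P})_x=\overline{\mathcal F(P)},\qquad P_t+(\lambda_+P)_x=\tfrac12\overline{P^2}+PQ+\tfrac12\overline{Q^2}-\sigma .$$
Since $P$ and $\partial_x\lambda_+$ lie in $L^2_{\rm loc}$, the second equation can be renormalized [10]. As $\overline{P^2}\ge P^2$, this gives $(\mathrm e^P)_t+(\lambda_+\mathrm e^P)_x\ge\mathcal F(P)$.

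Because $\kappa>0$, we have $\mathcal F''(\xi)\le C(1+\overline{Q^2})\mathrm e^\xi$ for $\xi\le1$. By Jensen's inequality, $\mathfrak d=\overline{\mathrm e^P}-\mathrm e^P\ge0$ satisfies
$$\mathfrak d_t+(\lambda_+\mathfrak d)_x\le C(1+\overline{Q^2})\,\mathfrak d .$$
Its integral over a period tends to zero as $t\to0$. This follows from the strong convergence of the data, weak continuity in time, and convexity.

Let $\Omega$ be the periodic primitive, with mean zero, of $\overline{Q^2}$ minus its spatial mean. It is bounded. The mirror image of (3.3) with $r=2$ gives $|L_+\Omega-2c\,\overline{Q^2}|\le h(t)$ for some $h\in L^1_{\rm loc}$. Test the inequality for $\mathfrak d$ with $\mathrm e^{-C'\Omega}$, for large $C'$. Gronwall's inequality gives $\mathfrak d=0$.

Thus $P_n\to P$ in measure, and hence in $L^2_{\rm loc}$. The same holds for $Q_n$. We can now pass to the limit in all three equations, and the bounds are inherited. ∎

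### 7.2. The Euler limit

We use two classical results.

- *Murat's lemma* [17]. A sequence bounded in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$ if it is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and a sequence bounded in $L^1_{\rm loc}$.
- *DiPerna's theorem* [9]. Consider a strictly hyperbolic, genuinely nonlinear $2\times2$ system, and functions $U^\alpha$ with values in a small compact neighborhood of a constant state. If $\eta(U^\alpha)_t+\psi(U^\alpha)_x$ is precompact in $H^{-1}_{\rm loc}$ for every smooth entropy pair, then a subsequence converges a.e.

*Proof of Theorem 2.2(ii).* The gradients in Section 7.1 converge in $L^3_{\rm loc}$. Hence Lemma 4.1, estimate (4.3) and the energy estimate below pass to the limit $n\to\infty$.

Return to the original variables. By (4.3), $\alpha^{-1/2}\mu$ is bounded in $L^1_{\rm loc}$. Since $e$ is bounded and $e^{3/2}\lesssim\mu$, both $e$ and $\Sigma^\alpha$ tend to zero in every $L^q_{\rm loc}$, $q<\infty$. For each smooth entropy pair,
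$$\eta(U^\alpha)_t+\psi(U^\alpha)_x=\partial_tO(e)+\partial_xO(e)+\alpha^{-1/2}\mathcal P .$$
The two results above give a subsequence that converges a.e. Its limit solves the Euler equations with datum $U_0$.

It remains to prove the energy inequality. Let $W\ge0$ be a test function on $[0,\infty)\times\mathbb R$, and let $\mathcal P$ be the production of $E(U|0)$. In rescaled variables, $W$ has Lipschitz constant $O(\sqrt\alpha)$ and is supported in a square of side $O(\alpha^{-1/2})$. By (4.1) and (4.3),
$$\iint W\mathcal P\le-c_0\iint W\mu+C\iint WZ_+^3+O_W(1).$$
Apply Lemma 3.5 with $h=\alpha^{-1/4}$ and $W^*=W+O_W(\alpha^{1/4})$ on a slightly larger square. After absorption,
$$\sqrt\alpha\iint W\mathcal P\le C_W\big(\alpha^{1/4}+\delta'^2\big).$$
The left side is the production tested against $W$ in the original variables. At $t=0$, the correction $\hat E-E$ is $O(\delta'^2)$. Letting $\alpha\to0$ gives
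$$\iint\big(E\,W_t+\Psi W_x\big)\,dx\,dt+\int E(U_0|0)\,W(0,x)\,dx\ge0 .$$
The function $E(U|0)$ differs from the mechanical energy by an affine function of $\rho$, so this is the local energy inequality. ∎

## 8. Conclusion

For one-dimensional polytropic flow of small oscillation, IGR has global weak solutions that stay uniformly away from vacuum, and their limits as $\alpha\to0$ are entropy solutions. The integrating factor and the absence of a sonic defect found in [1] for traveling waves have analogues along the characteristics of a general flow.

Both restrictions on $\gamma$ are used: $\gamma>1$ provides the Riccati damping of rarefactions, and $\gamma<3$ provides the cubic dissipation in compressions. We have not proved uniqueness of the IGR solutions or convergence of the whole family. Large data and the system with an energy equation are also beyond the present argument.
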